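\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Infinitely many nonradial solutions for an elliptic problem with singular and decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative finite energy solutions of
\[
-\Delta u+\frac{A}{|x|^{\alpha}}u=f(u)\quad\text{in }\R^N,\quad N\ge3,\quad A,\alpha>0,
\]
where $f$ is continuous, has double-power growth, and has a primitive which is positive somewhere. If $\alpha<\max\{2,N-2\}$, there are infinitely many nonradial solutions for every $A>0$. If $\alpha>\max\{2,N-2\}$, there are at least $cA^{1/\alpha}$ of them for large $A$. We also give results at the threshold. Earlier theorems gave at most $N-2$ nonradial solutions, for large $A$ and under further restrictions on $N$, $\alpha$ and $f$. For $f(u)=u^{p-1}$ we address two questions of Catrina: there are no classical solutions when there are no radial ones, and there are infinitely many nonradial solutions if $\alpha<2$ and $2+\frac{4\alpha}{\alpha(N-3)+2}<p<\frac{2N}{N-2}$.
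\end{abstract}

\section{Introduction and main results}

Given $N\ge3$, $A,\alpha>0$ and a continuous function $f$, we consider the problem
\begin{equation}
-\Delta u+\frac{A}{|x|^\alpha}u=f(u)\ \text{ in }\R^N,\qquad u\ge0,\qquad u\in H^1_\alpha\setminus\{0\},\tag{$\mathcal P$}
\end{equation}
where $H^1_\alpha:=D^{1,2}(\R^N)\cap L^2(\R^N,|x|^{-\alpha}dx)$. The equation is understood weakly, with test functions in $H^1_\alpha$. A solution is \emph{classical} if it belongs to $C^2(\R^N\setminus\{0\})$. We write $\mathcal N(A)$ for the number of nonradial solutions modulo the action of $O(N)$.

Radial solutions are well understood when $f(u)=u^{p-1}$, $p>2$. Put
\[
2^*:=\frac{2N}{N-2},\qquad 2_\alpha:=\frac{2N}{N-\alpha},\qquad 2^*_\alpha:=2\,\frac{2N-2+\alpha}{2N-2-\alpha},
\]
with the value $+\infty$ when a denominator is not positive. A radial solution exists if $(\alpha,p)=(2,2^*)$ \cite{T} or if $p$ lies strictly between $2^*$ and $2^*_\alpha$ \cite{SWW}. In the remaining cases solutions are excluded \cite{T,BR}, except for
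\begin{equation}\label{gap}
0<\alpha<2,\quad 2_\alpha<p\le2^*_\alpha\qquad\text{and}\qquad 2<\alpha<2N-2,\quad 2^*_\alpha\le p<2_\alpha,
\end{equation}
where only radial solutions have been ruled out \cite{BGR,C}. Terracini \cite{T} found nonradial solutions for $(\alpha,p)=(2,2^*)$, $N\ge4$ and large $A$. Catrina \cite{C} asked whether nonradial solutions exist when radial ones do not, and whether they exist when radial ones do.

Rolando \cite{R1} obtained symmetry breaking for nonlinearities satisfying
\begin{itemize}
\item[$(\mathbf f_{p_1,p_2})$] $|f(s)|\le C\min\{s^{p_1-1},s^{p_2-1}\}$ for $s>0$, where $2<p_1<2^*<p_2$.
\end{itemize}
He proved that $\mathcal N(A)\ge\nu$ for large $A$, with an explicit integer $1\le\nu\le N-2$. His theorem needs $N\ge4$, $\frac2{N-1}<\alpha<2N-2$, $\alpha\ne2$, an upper bound on $p_1$ if $\alpha<2$, and $p_2>2\frac{2N+2-\alpha}{2N-2-\alpha}$ if $\alpha>2$. With $F(s):=\int_0^sf$, it also needs $F>0$, the Ambrosetti--Rabinowitz condition, and monotonicity of $f(s)/s$ and of $F(s)/s^\mu$ for some $\mu>2$. In \cite{R2} he removed the Ambrosetti--Rabinowitz condition and weakened the monotonicity assumptions, with the same ranges and the same $\nu$. To our knowledge this is the best result available for $(\mathcal P)$.

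Besides $(\mathbf f_{p_1,p_2})$, we assume only
\begin{itemize}
\item[$(\mathbf f_0)$] $F(s_0)>0$ for some $s_0>0$.
\end{itemize}
Define
\[
\alpha_N:=\max\{2,N-2\},\qquad q_\alpha:=2+\frac{4\alpha}{\alpha(N-3)+2}.
\]

\begin{theorem}\label{main}
Let $N\ge3$, $\alpha>0$, and let $f$ be continuous and satisfy $(\mathbf f_{p_1,p_2})$ and $(\mathbf f_0)$.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_N$ or $(N,\alpha)=(4,2)$, then $\mathcal N(A)=\infty$ for every $A>0$.
\item[(ii)] If $\alpha>\alpha_N$, there is $c>0$ such that $\mathcal N(A)\ge cA^{1/\alpha}$ for all large $A$.
\item[(iii)] Let $\alpha=\alpha_N$. If $N\ge5$ and $p_2>q_\alpha$, then $\mathcal N(A)\to\infty$ as $A\to\infty$. If $N=3$, then $\mathcal N(A)\ge1$ for all large $A$.
\end{itemize}
\end{theorem}

Our second theorem concerns pure powers, which are not covered by \cite{R1,R2}.

\begin{theorem}\label{power}
Let $N\ge3$, $A>0$ and $f(u)=u^{p-1}$.
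\begin{itemize}
\item[(i)] If $0<\alpha<2$ and $q_\alpha<p<2^*$, then $\mathcal N(A)=\infty$.
\item[(ii)] If $0<\alpha<2$ and $2<p\le2^*_\alpha$, then $(\mathcal P)$ has no solution. If $2<\alpha<2N-2$ and $p\ge2^*_\alpha$, it has no classical solution.
\end{itemize}
\end{theorem}

Let us compare these statements with the earlier ones. For $\alpha=N-2\ge3$, the papers \cite{R1,R2} require $p_2>2+8/N$, and $2+8/N>q_\alpha$ because $(N-4)^2>0$. Hence $\mathcal N(A)\to\infty$ in every case they cover. Theorem \ref{power}(ii) covers \eqref{gap}, so the answer to Catrina's first question is negative for classical solutions. Since $2^*_\alpha<q_\alpha<2^*$ for $0<\alpha<2$, Theorem \ref{power}(i) answers the second question affirmatively on an interval of exponents for each such $\alpha$.

Some cases remain open. Theorem \ref{main} does not decide whether $\mathcal N(A)\to\infty$ when $(N,\alpha)=(3,2)$, or when $\alpha=N-2\ge3$ and $p_2\le q_\alpha$. Its parts (ii) and (iii) say nothing about small $A$. We also do not settle Catrina's second question outside the range of Theorem \ref{power}(i).

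The solutions in Theorem \ref{main}(i)--(ii) have $k$ peaks at the vertices of a regular polygon of radius $R$. The potential pushes the peaks outwards and their interaction pulls them inwards. We show that these effects balance at some $R$, of maximum type in (i) and of minimum type in (ii).

Polygonal configurations of this kind are due to Wei and Yan \cite{WY} in the positive mass case. For zero mass, multipeak solutions in exterior domains were found by Clapp, Maia and Pellacci \cite{CMP}, and the decay rate $\alpha_N$ appears in the hypotheses of Clapp and Maia \cite{CM}. As in Byeon and Jeanjean \cite{BJ}, we work with the whole set of ground states, which need not be unique or nondegenerate. We localize by truncating $f$, following del Pino and Felmer \cite{DF}. Part (iii) uses locally minimal orbits, an idea found in Byeon \cite{B}. The limit profiles in Theorem \ref{power}(i) are periodic solutions of the kind introduced by Dancer \cite{D}.

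Section \ref{prel} collects the tools and defines an auxiliary functional $E(R,u)$. Sections \ref{peaks} and \ref{force} estimate its critical points in $u$ and its derivative in $R$. The theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\begin{example}
Theorem \ref{main} applies to $f(s)=\min\{s^{p_1-1},s^{p_2-1}\}$ and to the sign-changing function $f(s)=s^{p_2-1}(s-1)/(1+s^{p_2-p_1+1})$, for any $2<p_1<2^*<p_2$.
\end{example}

\noindent\textbf{Notations.}
\begin{itemize}
\item $V(x):=A|x|^{-\alpha}$, $\jp{x}:=(1+|x|^2)^{1/2}$, $s_\pm:=\max\{\pm s,0\}$.
\item $a\asymp b$ means $C^{-1}b\le a\le Cb$.
\item $\zeta\in C_c^\infty(B_1)$ is radial, $0\le\zeta\le1$, and $\zeta=1$ on $B_{1/2}$.
\item Unless otherwise stated, $x=(y,z)\in\R^2\times\R^{N-2}$, and $\delta(x)$ is the distance from the circle $\{|y|=R,\ z=0\}$.
\end{itemize}

\section{Preliminaries}\label{prel}

Let $N\ge3$ and $A,\alpha>0$, and set $f(s)=0$ for $s<0$. We start with three general lemmas. The first is the usual Pohozaev identity.

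\begin{lemma}\label{poh}
Let $\mathcal F(x,s)$ be a finite sum of products of a Lipschitz function of $x$ and a $C^1$ function of $s$. Let $u\in H^1_\alpha\cap L^\infty$ solve $-\kappa_1\Delta u+\kappa_2Vu=\partial_s\mathcal F(x,u)$, with constants $\kappa_i>0$, and assume that $\mathcal F(x,u)$ and $|x||\nabla_x\mathcal F(x,u)|$ are integrable. Then every Lipschitz vector field $X$ with $X(0)=0$ satisfies
\begin{multline*}
\int X\cdot\nabla_x\mathcal F(x,u)=\int\Big(\frac{\kappa_1}2|\nabla u|^2+\frac{\kappa_2}2Vu^2-\mathcal F(x,u)\Big)\dv X\\
-\kappa_1\int DX\,\nabla u\cdot\nabla u-\frac{\alpha\kappa_2}2\int\frac{X\cdot x}{|x|^2}Vu^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Away from $0$, $u\in W^{2,r}_{\rm loc}$ for all finite $r$. If $X$ has compact support in $\R^N\setminus\{0\}$, multiply the equation by $X\cdot\nabla u$ and integrate by parts. In general use the fields $\zeta(\eps x)(1-\zeta(x/\eps))X$, which are uniformly Lipschitz, and let $\eps\to0$ by dominated convergence.
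\end{proof}

\begin{lemma}\label{param}
Let $\mathcal M$ be a Hilbert space or its unit sphere, let $R_1<R_2<R_3<R_4$, and let $E\in C^1([R_1,R_4]\times\mathcal M)$ be bounded below. Let $R\mapsto u_R\in\mathcal M$ be continuous with $E(R,u_R)\le c$ on $[R_1,R_4]$, and let $\eps>0$. Assume that every sequence along which $E\le c+\eps$ and $\partial_uE\to0$ has a convergent subsequence. Then for each $\varsigma\in\{1,-1\}$ there is a point $(R,u)$ at which $E\le c+\eps$, $\partial_uE=0$, and one of the following holds:
\begin{equation}\label{alt}
\partial_RE=0;\qquad R\le R_2\text{ and }\varsigma\,\partial_RE>0;\qquad R\ge R_3\text{ and }\varsigma\,\partial_RE<0.
\end{equation}
\end{lemma}

\begin{proof}
Take a $C^1$ function $R(t)$ which maps $-2,-1,1,2$ to $R_1,\dots,R_4$, with $R'>0$ on $(-2,2)$ and $R'=0$ elsewhere. On $\R\times\mathcal M$ define
\[
\mathcal E(t,u):=E(R(t),u)+\varsigma\frac\eps2(|t|-1)_+^2 .
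\]
For $|t|\ge2$ we have $|\partial_t\mathcal E|\ge\eps$. Thus Palais--Smale sequences at levels $\le c$ eventually satisfy $|t|<2$ and $E\le c+\eps$, and are relatively compact. If $\varsigma=1$, then $\mathcal E$ attains its infimum, which is at most $c$. If $\varsigma=-1$, then $\mathcal E$ is bounded below on $\{t=0\}$, while $\mathcal E(t,u_{R(t)})$ is at most $c$ and tends to $-\infty$ as $t\to\pm\infty$. The mountain pass theorem gives a critical point at a level $\le c$. In both cases $\partial_t\mathcal E=0$ implies \eqref{alt}.
\end{proof}

For comparison arguments we use the function $\rho\ge0$ defined by
\[
\rho^2:=|z|^2+\frac{(|x|^2-R^2)^2}{|x|^2+R^2}=|z|^2+|x|^2-3R^2+\frac{4R^4}{|x|^2+R^2}.
\]
Uniformly in $R$, we have $\rho\asymp\delta$ and $|D^2(\rho^2)|\le C$, hence $|\nabla(\rho^2)|\le C\rho$. So for $t,\sigma>0$,
\begin{equation}\label{hts}
h_{t,\sigma}:=(t^2+\rho^2)^{-\sigma/2}\quad\text{satisfies}\quad|\Delta h_{t,\sigma}|\le C_\sigma\,h_{t,\sigma+2}.
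\end{equation}
We shall compare nonnegative subsolutions $u\in H^1_\alpha$ with nonnegative supersolutions $h\in D^{1,2}$. This is done by testing with $(u-h)_+$, which belongs to $H^1_\alpha$.

\begin{lemma}\label{barrier}
Let $0<\ell\le R$, $\eps>0$ and $\frac{N-2}2<\sigma<N-2$. There is $h\in D^{1,2}(\R^N)$ with
\[
0<h\le C(\ell+\delta)^{-\sigma},\qquad-\Delta h+\eps\ell^{-2}\mathbf 1_{B_{4R}}h\ge(\ell+\delta)^{-\sigma-2},
\]
where $C$ depends only on $N,\sigma,\eps$.
\end{lemma}

\begin{proof}
Let $h_1:=h_{t\ell,\sigma}$, with $t$ so large that $|\Delta h_1|\le\frac\eps2\ell^{-2}h_1$. A multiple $C_1h_1$ satisfies the differential inequality in $B_{4R}$, and $|\Delta h_1|\le C|x|^{-\sigma-2}$ outside. The function $h_2:=(R^2+|x|^2)^{-\sigma/2}$ satisfies $-\Delta h_2\ge\sigma(N-2-\sigma)(R^2+|x|^2)^{-\sigma/2-1}$. Take $h=C_1h_1+C_2h_2$ with $C_2$ large.
\end{proof}

From here to the end of Section \ref{pf1} we assume $(\mathbf f_{p_1,p_2})$ and $(\mathbf f_0)$, and we put
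\[
\eta:=\tfrac{N-2}2(p_2-2^*)>0,\qquad\theta:=\max\{\tfrac34,\tfrac{N-2}2\}<N-2 .
\]
We use the following case of a theorem of Mari\c s \cite[Theorem 2]{M}. Suppose that a functional $\int_{\R^n}\mathcal L(u,|\nabla u|)$, $n\ge2$, is minimized in $D^{1,2}$ or $H^1$ under one constraint $\int F(u)=\mathrm{const}\ne0$, and that all minimizers are $C^1$. Then each minimizer is radial about some point.

The assumptions on $f$ imply that
\[
S:=\sup_{u\in D^{1,2}\setminus\{0\}}\Big(\int|\nabla u|^2\Big)^{-2^*/2}\int F(u)
\]
is positive and finite. The quotient is dilation invariant. Define $D_0$ by $2^*SD_0^{2^*/2}=D_0$, let $M_0:=D_0/2^*$, and let $\mathcal U$ be the set of maximizers with $\int|\nabla U|^2=D_0$. These are the zero mass ground states (cf.\ \cite{BL}).

\begin{lemma}\label{gs}
The set $\mathcal U$ is nonempty. Each $U\in\mathcal U$ is a $C^1$ solution of $-\Delta U=f(U)$, radial about a point $a$. Uniformly on $\mathcal U$, we have $U\asymp\jp{x-a}^{2-N}$ and $\int f(U)\asymp1$. There are $K,s_1>0$ such that every $U\in\mathcal U$ satisfies
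\begin{equation}\label{star}
U\le K\jp{x-a}^{-\theta},\qquad U(x_0)\ge2s_1\ \text{ and }\ f(U(x_0))>0\ \text{ for some }x_0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetrization and dilation there is a radial nonnegative maximizing sequence with $\int|\nabla u|^2=D_0$. The radial lemma gives $|F(u)|\le C|x|^{-N-\eta}$, and $F$ is subcritical at infinity. So $\int F(u)$ passes to the weak limit, which is a maximizer.

Each $U\in\mathcal U$ solves $-\Delta U=f(U)$ by the choice of $D_0$, and is therefore nonnegative. Since $p_1<2^*$, elliptic estimates give a uniform $C^1$ bound. By \cite{M}, $U$ is radial about a point, say $0$. Hence $U\le C\jp x^{-(N-2)/2}$ and $|f(U)|\le C\jp x^{-2-\eta}U$.

If there were no $x_0$ as in \eqref{star}, then $D_0=\int f(U)U\le Cs_1^{p_2-2^*}\int U^{2^*}$, which is false for small $s_1$. As $|x_0|\le C$, Harnack's inequality bounds $U$ below on fixed balls. Outside a large fixed ball, $-\Delta-f(U)/U$ obeys the maximum principle by Hardy's inequality, and $|x|^{2-N}(1\mp|x|^{-\eta/2})$ are a supersolution and a subsolution. Thus $U\asymp\jp x^{2-N}$. Finally, $\int f(U)$ is a dimensional constant times $\lim_{|x|\to\infty}|x|^{N-2}U$.
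\end{proof}

Fix a smooth nonincreasing $\chi$ with $\chi=1$ exactly on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set
\[
g(r,s):=\chi\Big(\frac{s\jp r^\theta}{2K}\Big)f(s)_+-f(s)_-,\qquad G(r,s):=\int_0^sg(r,t)\,dt .
\]
Then $G\le F$, with equality for $s\le2K\jp r^{-\theta}$. For $s\ge0$,
\begin{equation}\label{gb}
g(r,s)\le C\min\{\jp r^{-\theta(p_2-1)},\jp r^{-2-\eta}s\},\qquad G(r,s)+|\partial_rG(r,s)|\le C\jp r^{-\theta p_2}.
\end{equation}
Note that $\theta p_2>N$ and $\theta(p_2-1)\ge\theta+2+\eta$.

Suppose that $U\in\mathcal U$ and $G(|x|,U)\equiv F(U)$. Then the point $x_0$ in \eqref{star} satisfies $2s_1\le2K\jp{x_0}^{-\theta}$. This bounds $x_0$ and $a$, so $\{U\ge s_1/2\}\subset B_L$ with $L$ independent of $U$. Put
\[
\omega(x):=x_1\zeta(x/2L),\qquad\Theta(s):=(s-s_1)_+^2 .
\]
For such a $U$ we have
\begin{equation}\label{centre}
\int\omega\,\Theta(U)=a_1\int\Theta(U),\qquad\int\Theta(U)>0 .
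\end{equation}

Next we modify the energy so that ground states become minimizers. For $Z=(D,P,M)\in\R^3$ let $Z_0:=(D_0,0,M_0)$ and
\[
\Pi:=\tfrac{N-2}2D+\tfrac{N-\alpha}2P-NM,\qquad\Phi_0:=\tfrac12(D-D_0+P)-(M-M_0)+\Lambda_0\Pi^2 .
\]
Consider the set $\mathcal A:=\{D,P\ge0,\ M\le SD^{2^*/2}\}$. On $\mathcal A$ write $t=D-D_0$ and $e=SD^{2^*/2}-M\ge0$. Near $Z_0$,
\[
\Phi_0=\tfrac12P+e+O(t^2)+\Lambda_0\Pi^2,\qquad\Pi=-t+O(t^2+P+e).
\]
Fix $\Lambda_0$ so large that $2\Lambda_0(N-2)D_0>1$ and $\Phi_0\ge c(t^2+P+e)$ on a neighbourhood of $Z_0$ in $\mathcal A$. Gluing $\Phi_0$ to $|Z-Z_0|^2$ with a cut-off, we obtain a smooth coercive $\Phi:\R^3\to\R$ such that
\begin{equation}\label{Phi}
\Phi=\Phi_0\text{ near }Z_0,\qquad\Phi(Z_0)=0,\qquad\Phi>0\text{ on }\mathcal A\setminus\{Z_0\}.
\end{equation}

For $k\ge3$, let $H_k\subset H^1_\alpha$ consist of the functions invariant under the rotation of $y$ by $2\pi/k$, under $x_2\mapsto-x_2$, and under $O(N-2)$ acting on $z$. Let $\xi_j$ be the $k$ points of the orbit of $\xi:=Re_1$, and put
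\[
\Sigma:=\{|\arg y|<\pi/k\},\qquad\ell:=R/k,\qquad d(x):=\min_j|x-\xi_j| .
\]
Then $B_{2\ell}(\xi)\subset\Sigma$, $d=|x-\xi|$ on $\Sigma$, and $\delta\le d\le\delta+\pi\ell$. For $u\in H_k$ define
\[
D:=\int_\Sigma|\nabla u|^2,\quad P:=\int_\Sigma Vu^2,\quad M:=\int_\Sigma G(d,u),\quad\beta:=\int_\Sigma\omega(x-\xi)\Theta(u),
\]
and
\[
E(R,u):=\Phi(D,P,M)+\beta^2 .
\]
This functional is bounded below, and it is $C^1$ by $(\mathbf f_{p_1,p_2})$ and \eqref{gb}.

\section{Estimate of the critical points of $E(R,\cdot)$}\label{peaks}

In this section and the next, $(N,\alpha)$ is as in Theorem \ref{main}(i) or (ii). The pair $(k,A)$ runs through a sequence, whose index we omit, such that
\begin{equation}\label{seq}
k\to\infty,\qquad Ak^{-\alpha}\to0\ \text{ in case (i)},\qquad Ak^{-\alpha}\to\infty\ \text{ in case (ii)}.
\end{equation}
We pass to subsequences freely. Set
\[
m:=\ell^2V(\xi)=Ak^{-\alpha}\ell^{2-\alpha},\qquad
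\varrho:=\begin{cases}m&N=3,\\ m\log\ell&N=4,\\ m\ell^{N-4}&N\ge5.\end{cases}
\]
The ratio $\varrho/(Ak^{-\alpha})$ depends only on $\ell$. For large $\ell$ it increases to $\infty$ in case (i) and decreases to $0$ in case (ii). Fix $T>1$, to be chosen later. On this monotone branch, the values $\varrho=\frac1{2T},\frac1T,T,2T$ determine four radii, which we label $R_1<R_2<R_3<R_4$. Uniformly on $[R_1,R_4]$ we have $\ell\to\infty$ and $V(\xi)\to0$. Moreover $m\asymp1$ if $N=3$, and $m\to0$ if $N\ge4$. From now on $R\in[R_1,R_4]$, and constants may depend on $T$.

\begin{lemma}\label{comp}
If $\limsup E(R,u)\le0$ along the sequence, then $(D,P,M)\to Z_0$ and $\beta\to0$. Moreover $w:=u(\xi+\cdot)$ converges weakly in $H^1_{\rm loc}$ to some $U\in\mathcal U$ centred at $0$.
\end{lemma}

\begin{proof}
By coercivity we may assume $(D,P,M)\to\bar Z=(\bar D,\bar P,\bar M)$. We claim that $\int_{B_\ell}w^2\le C\ell^2$. For $N=3$ this follows from $P\le C$ and $m\asymp1$. For $N\ge4$, fix $\arg y$ and write $r=|y|$. The Sobolev inequality on the half-space $\{r>R/2\}$ of $\R^{N-1}$ and H\"older's inequality give
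\[
\int_{\{\delta<\ell\}}u^2\,dr\,dz\le C\ell^2\int_{\{r>R/2\}}|\nabla u|^2\,dr\,dz .
\]
Multiplying by $R$ and integrating in $\arg y$ proves the claim.

Hence $w$ is bounded in $L^{2^*}(B_\ell)$, and it converges weakly in $H^1_{\rm loc}$ and a.e.\ to some $U\in D^{1,2}$. By \eqref{gb} and Fatou's lemma,
\[
\bar M\le\int G(|x|,U)\le\int F(U)\le S\Big(\int|\nabla U|^2\Big)^{2^*/2}\le S\bar D^{2^*/2}.
\]
So $\bar Z\in\mathcal A$, and \eqref{Phi} forces $\bar Z=Z_0$ and $\beta\to0$. All the inequalities above are then equalities, so $U\in\mathcal U$ and $G(|x|,U)\equiv F(U)$. The centre of $U$ lies on $\R e_1$ by symmetry, and it is $0$ by \eqref{centre}.
\end{proof}

\begin{lemma}\label{crit}
For either sign $\varsigma$, there are eventually points $(R,u)$ satisfying $\partial_uE=0$ and \eqref{alt}, with $\limsup E(R,u)\le0$.
\end{lemma}

\begin{proof}
Take $U\in\mathcal U$ centred at $0$, and define $u_R\in H_k$ by $u_R(\xi+x)=\zeta(x/r)U(x)$ for $\xi+x\in\Sigma$. Then $\beta=0$ and $G(d,u_R)=F(u_R)$. If $r\to\infty$ slowly enough, $\max_RE(R,u_R)\to0$.

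By Lemma \ref{comp} there is $\eps_0>0$ such that, eventually, $E\le\eps_0$ implies
\[
|\nabla\Phi(D,P,M)-(\tfrac12,\tfrac12,-1)|<\tfrac14 .
\]
Fix such a pair $(k,A)$, and let $E(R^i,u_i)\le\eps_0$ and $\partial_uE(R^i,u_i)\to0$. By coercivity we may assume that $R^i$ converges and that $u_i\to u$ weakly and a.e. We claim that
\[
\limsup_i\int_\Sigma g(|x-R^ie_1|,u_i)(u_i-u)\le0 .
\]
Indeed, the part of $g$ containing $f_+$ converges in $L^{2N/(N+2)}$ by dominated convergence. For the other part, $\liminf\int f(u_i)_-u_i\ge\int f(u)_-u$ by Fatou's lemma, and $f(u_i)_-\rightharpoonup f(u)_-$ in $L^{2N/(N+2)}$. The term coming from $\beta$ is compact. Testing $\partial_uE$ with $u_i-u$ now gives $u_i\to u$ strongly. So Lemma \ref{param} applies, with $c$ and $\eps$ tending to $0$ along \eqref{seq}.
\end{proof}

Let $(R,u)$ be these points. By the principle of symmetric criticality,
\begin{equation}\label{EL}
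-\kappa_1\Delta u+\kappa_2Vu=\kappa_3\,g(d,u)-2\beta\,\tilde\omega\,\Theta'(u)=:\varphi\quad\text{in }\R^N .
\end{equation}
Here $(\kappa_1,\kappa_2,\kappa_3):=(2\Phi_D,2\Phi_P,-\Phi_M)\to(1,1,1)$, and $\tilde\omega$ is the invariant extension of $\omega(x-\xi)$. Testing with $u_-$ gives $u\ge0$. Since $\varphi\le C(1+u)$, local elliptic estimates give $w\to U$ in $C^1_{\rm loc}$. As $\tilde\omega$ is supported in $\{d\le2L\}$, \eqref{gb} yields
\begin{equation}\label{src}
\varphi\le C\min\{\jp d^{-\theta(p_2-1)},\jp d^{-2-\eta}u\}.
\end{equation}

\begin{proposition}\label{decay}
We have $\int_\Sigma\varphi_+\le C$ and
\begin{equation}\label{ub}
u\le C\big(\jp d^{2-N}+\ell^{2-N+\theta}\jp d^{-\theta}\big).
\end{equation}
Eventually $u<2K\jp d^{-\theta}$, so that $g(d,u)=f(u)$, and
\begin{equation}\label{shape}
\{\xi_j\}_j\subset\{u>s_1\}\subset\{d<L\},\qquad\partial_RE=-2\beta\int_\Sigma\Theta(u).
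\end{equation}
\end{proposition}

\begin{proof}
Let $N\ge4$, so that $\theta=(N-2)/2\ge1$. Number the vertices consecutively, with $\xi_0=\xi$ and $|j|\le k/2$. On $\Sigma$ we have $|x-\xi_j|\asymp d+|j|\ell$. Therefore, for $\sigma>1$,
\[
J_\sigma:=\sum_j\jp{x-\xi_j}^{-\sigma}\asymp\jp d^{-\sigma}\min\{k,1+\jp d/\ell\}.
\]
For $\theta<\sigma\ne N-2$, the Newtonian potential of $\jp x^{-\sigma-2}$ lies in $D^{1,2}$ and is $O(\jp x^{-\sigma'})$, where $\sigma'=\min\{\sigma,N-2\}$. So $\varphi\le CJ_{\sigma+2}$ implies $u\le CJ_{\sigma'}$, and then $\varphi\le CJ_{\sigma'+\eta+2}$ by \eqref{src}. Again by \eqref{src}, we can start with $\sigma=\theta+\eta$. We iterate, lowering $\sigma$ slightly if it equals $N-2$. After finitely many steps, $u\le CJ_{N-2}$ and $\varphi\le CJ_{N+\eta}$. The first bound implies \eqref{ub} because $\theta\ge1$. The second gives $\int_\Sigma\varphi_+\le C\int_{\R^N}\jp x^{-N-\eta}$.

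Let $N=3$. Then $\varphi\le C\jp d^{-15/4}$, which is uniformly integrable on $\Sigma$. The Newtonian potential $\phi$ of $\jp x^{-15/4}$ satisfies $\phi+\jp x|\nabla\phi|\le C\jp x^{-1}$. Thus $\phi_1:=\sum_j\zeta((x-\xi_j)/\ell)\phi(x-\xi_j)$ satisfies
\[
-\Delta\phi_1\ge\jp d^{-15/4}-C(\ell+d)^{-3}.
\]
Since $V\ge c\ell^{-2}$ on $B_{4R}$, comparison gives $u\le C(\phi_1+\ell^{-1/4}h)$, where $h$ comes from Lemma \ref{barrier} with $\sigma=3/4$. This is \eqref{ub}.

By \eqref{ub}, $u\jp d^\theta$ is small when $d$ and $\ell$ are large. For bounded $d$ we use the locally uniform convergence $w\to U$. This gives $u<2K\jp d^{-\theta}$ and $\{u>s_1\}\subset\{d<L\}$. It also gives $u(\xi_j)>s_1$, provided that $s_1$ was fixed with $2s_1\le U(a)$ for all $U\in\mathcal U$, as we may assume by Lemma \ref{gs}. Consequently $\partial_RM=0$ and $\partial_R\beta=-\int_\Sigma\Theta(u)$.
\end{proof}

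\section{Estimate of $\partial_RE$}\label{force}

Let $(R,u)$ and $U$ be as in Section \ref{peaks}. Assume $m\to\bar m$ and $\varrho\to\bar\varrho$, and put $b:=\int f(U)$. Let $\Gamma$ be the sum of the decaying fundamental solutions of $-\Delta+\bar m$ with poles at the points of $2\pi\mathbb Ze_2$. The series converges, since $N\ge4$ or $\bar m>0$. Define
\[
W(\bar m):=\pi\int_{\{x_2=\pi\}}\big(|\nabla\Gamma|^2+\bar m\Gamma^2\big)\in(0,\infty).
\]

\begin{proposition}\label{bal}
We have $\ell^{N-2}R\,\partial_RE\to b^2\big(W(\bar m)-\frac\alpha2Q\big)$, where
\[
Q=\bar m\int_{\{|x_2|<\pi\}}\Gamma^2\ \ (N=3),\qquad Q=\frac{\bar\varrho}{8\pi^2}\ \ (N=4),\qquad Q=\frac{\bar\varrho}{b^2}\int U^2\ \ (N\ge5).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{poh} with $\mathcal F=\kappa_3F-2\beta\tilde\omega\Theta$ and the equivariant field
\[
X=x-\sum_j\zeta((x-\xi_j)/\ell)(x-\xi_j).
\]
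This field equals $Re_1$ on $B_{\ell/2}(\xi)$, and $X\cdot x/|x|^2=1+O(1/k)$. By \eqref{shape},
\begin{multline}\label{id}
R\,\partial_RE=\int_{\Sigma\cap\{d\ge\ell/2\}}\Big[\Big(\frac{\kappa_1}2|\nabla u|^2+\frac{\kappa_2}2Vu^2-\kappa_3F(u)\Big)\dv X-\kappa_1DX\,\nabla u\cdot\nabla u\Big]\\
-\Big(\frac\alpha2+o(1)\Big)P .
\end{multline}
By \eqref{ub}, the term containing $F$ is $O(\ell^{N-(N-2)p_2})=o(\ell^{2-N})$. For $r\ge1$, test \eqref{EL} with $\min\{u,s\}$, where $s=\sup_{\{d\ge r\ell\}}u$. Proposition \ref{decay} gives
\begin{equation}\label{tail}
\int_{\Sigma\cap\{d\ge r\ell\}}(|\nabla u|^2+Vu^2)\le Cs\le Cr^{-\theta}\ell^{2-N}.
\end{equation}

Now let $v(x):=\ell^{N-2}u(\xi+\ell x)$. In these variables the vertices converge to $2\pi\mathbb Ze_2$, the sector converges to $\{|x_2|<\pi\}$, and $\ell^2V\to\bar m$ locally uniformly. On $\{d\le r\ell\}$, \eqref{ub} gives $|\varphi|\le C_r\jp d^{-(N-2)(p_2-1)}$, and the exponent is less than $-N$. Hence $\ell^N\varphi(\xi+\ell x)$ converges locally to the measure having mass $b$ at each pole. By \eqref{ub} and elliptic estimates, $v$ converges in $L^1_{\rm loc}$, and in $C^1_{\rm loc}$ away from the poles. The limit differs from $b\Gamma$ by a bounded entire solution of $(-\Delta+\bar m)h=0$ which tends to $0$ far from $\R e_2$. So the limit is $b\Gamma$.

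Put $Y=(1-\zeta)x$. By \eqref{tail}, the integral in \eqref{id}, multiplied by $\ell^{N-2}$, tends to
\[
b^2\int_{\{|x_2|<\pi\}}\Big[\tfrac12(|\nabla\Gamma|^2+\bar m\Gamma^2)\dv Y-DY\,\nabla\Gamma\cdot\nabla\Gamma\Big].
\]
The integrand is the divergence of $\frac12(|\nabla\Gamma|^2+\bar m\Gamma^2)Y-(Y\cdot\nabla\Gamma)\nabla\Gamma$, and $\partial_2\Gamma=0$ on $\{x_2=\pm\pi\}$. Hence this limit equals $b^2W(\bar m)$.

It remains to show that $\ell^{N-2}P\to b^2Q$. For $N=3$ this follows from \eqref{tail} and dominated convergence, since $v\le C/|x|$ near $0$. For $N\ge4$, \eqref{tail} and $m\to0$ give
\[
\ell^{N-2}P=(1+o(1))\,m\ell^{N-4}\int_{B_\ell}w^2+o(1),
\]
and $w\le C\jp x^{2-N}$ on $B_\ell$. If $N\ge5$, we conclude by dominated convergence. If $N=4$, repeat the rescaling argument at any scale $r$ with $r\to\infty$ and $r/\ell\to0$. It shows that $r^2w(rx)\to b/(4\pi^2|x|^2)$ uniformly on $\{|x|=1\}$. Therefore $\int_{B_\ell}w^2=(b^2/8\pi^2+o(1))\log\ell$.
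\end{proof}

\begin{proposition}\label{sign}
There is $T=T(N,\alpha,f)$ such that the limit in Proposition \ref{bal} is positive if $\bar\varrho\le1/T$ and negative if $\bar\varrho\ge T$.
\end{proposition}

\begin{proof}
If $N\ge4$, then $\bar m=0$, and $Q\asymp\bar\varrho$ with constants independent of $T$ and $U$, by Lemma \ref{gs}. If $N=3$, then $\bar\varrho=\bar m$, and Plancherel's theorem gives
\[
W(\bar m)=\frac18\int_{\sqrt{\bar m}}^\infty\frac{t\,dt}{\sinh^2\pi t},\qquad Q=\frac1{8\pi^2}\sum_{j\in\mathbb Z}\frac{\bar m}{j^2+\bar m}.
\]
As $\bar m\to0$, $W\to\infty$ and $Q$ stays bounded. As $\bar m\to\infty$, $W\to0$ and $Q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

\begin{proof}[Proof of (i) and (ii)]
Fix $T$ as in Proposition \ref{sign} and take any sequence \eqref{seq}. Apply Lemma \ref{crit} with $\varsigma=-1$ in case (i), where $\varrho$ increases with $R$, and with $\varsigma=1$ in case (ii), where it decreases. By Propositions \ref{bal} and \ref{sign}, the last two alternatives in \eqref{alt} eventually fail. So $\partial_RE=0$, and $\beta=0$ by \eqref{shape}.

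Lemma \ref{poh} with $X=x$ now reads $(N-2)D\Phi_D+(N-\alpha)P\Phi_P+NM\Phi_M=0$. Since $\Phi=\Phi_0$ near $Z_0$, this means
\[
\Pi\cdot\Big[1+\Lambda_0\big((N-2)^2D+(N-\alpha)^2P-2N^2M\big)\Big]=0 .
\]
The bracket tends to $1-2\Lambda_0(N-2)D_0\ne0$. Thus $\Pi=0$, so $\kappa_1=\kappa_2=\kappa_3=1$, and $u$ solves $(\mathcal P)$.

The sequence was arbitrary. Hence there are $k_*,\lambda_*>0$ such that $(\mathcal P)$ has a solution obeying the inclusions in \eqref{shape}, with $\ell>L$, whenever $k\ge k_*$ and
\[
Ak^{-\alpha}\le\lambda_*\ \text{ in case (i)},\qquad Ak^{-\alpha}\ge\lambda_*\ \text{ in case (ii)}.
\]
This solution is nonradial. Moreover, $k$ is the largest number of points of $\{u>s_1\}$ with mutual distances greater than $2L$. So different values of $k$ give solutions which are not equivalent under $O(N)$. Counting the admissible $k$ proves (i) and (ii).
\end{proof}

For (iii) we use solutions concentrating on circles. Put $n:=N-1$. In both cases of (iii) we have $2\le\alpha<N$ and $p_1<2^*\le q_\alpha<p_2$. Lowering $p_2$, we may assume that it is subcritical in dimension $n$. On $(0,\infty)^3$ define
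\[
\Psi(D,P,M):=\max_{\tau>0}\big(\tfrac12\tau^{N-2}D+\tfrac12\tau^{N-\alpha}P-\tau^NM\big).
\]
The maximum point $\tau$ is the unique solution of
\begin{equation}\label{tau}
\tfrac{N-2}2\tau^{N-2}D+\tfrac{N-\alpha}2\tau^{N-\alpha}P-N\tau^NM=0 .
\end{equation}
It depends smoothly on $(D,P,M)$, and $\nabla\Psi=(\frac12\tau^{N-2},\frac12\tau^{N-\alpha},-\tau^N)$. For $w\in H^1(\R^n)$ let $Z(w):=(\int|\nabla w|^2,\int w^2,\int F(w))$. Let $c_1$ be the infimum of $\Psi(Z(w))$ over $\{\int F(w)>0\}$, and let $\mathcal U'$ be the set of minimizers.

\begin{lemma}\label{gs2}
The set $\mathcal U'$ is nonempty, and $Z(\mathcal U')$ is relatively compact in $(0,\infty)^3$. Each $U\in\mathcal U'$ is nonnegative, $C^1$ and radial about a point $a$, and satisfies \eqref{star} with uniform constants.
\end{lemma}

\begin{proof}
Dilating $w$ by $t$ changes $Z$ into $(t^{n-2}D,t^nP,t^nM)$. We have
\[
\Psi\ge c\max\{D^{N/2}M^{1-N/2},P^{N/\alpha}M^{1-N/\alpha}\},
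\]
and these two terms scale like $t^{-1}$ and $t^n$. So $\Psi$ has a minimum along each dilation orbit. That minimum is homogeneous of degree one in $Z$, and invariant under the scalings in $t$ and in $\tau$. It therefore equals
\[
c\,D^{n/2}P^{1/\alpha}M^{-\gamma},\qquad\gamma:=\frac n2+\frac1\alpha-1=\frac2{q_\alpha-2}.
\]
Normalize $P=1$ by a dilation. The Gagliardo--Nirenberg inequality gives $M\le CD^{n(p_i-2)/4}$ for $i=1,2$, so that
\[
D^{n/2}M^{-\gamma}\ge c\max_iD^{n\gamma(q_\alpha-p_i)/4}.
\]
Since $p_1<q_\alpha<p_2$, we get $D\asymp1$ and $M\asymp1$ on sublevels. This proves the compactness assertion. Symmetrization and the compact embedding $H^1_{\rm rad}(\R^n)\subset L^{q_\alpha}(\R^n)$ give a minimizer.

Each $U\in\mathcal U'$ solves $-\tau^{-2}\Delta U+\tau^{-\alpha}U=f(U)$ with $\tau\asymp1$. It is thus nonnegative and uniformly bounded in $C^1$. Write $Z(U)=(D_U,P_U,M_U)$. By the weighted arithmetic-geometric mean inequality, $U$ minimizes $\frac n2D/D_U+\frac1\alpha P/P_U$ under the constraint $M=M_U$, and all minimizers of this problem belong to $\mathcal U'$. By \cite{M}, $U$ is radial. The radial lemma and comparison give uniform exponential decay. Finally, $\int f(U)U>\tau^{-\alpha}\int U^2$, so $f(U)>\tau^{-\alpha}U$ somewhere. This gives \eqref{star}.
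\end{proof}

\begin{proof}[Proof of (iii)]
Define $g,G,L,\omega,\Theta$ as in Section \ref{prel}, with $\mathcal U'$ and $\R^n$ in place of $\mathcal U$ and $\R^N$. Let $R:=A^{1/\alpha}\to\infty$.

If $N\ge5$, fix $k\ge1$, write $\R^N=\mathbb C^2\times\R^{N-4}$, and let $e=(1,1,0)/\sqrt2$. Consider the compact group generated by the maps
\[
e^{it}(y_1,y_2,z):=(e^{it}y_1,e^{it}y_2,z),\qquad(y_1,e^{2\pi i/k}y_2,z),\qquad(y_2,y_1,-z).
\]
If $N=3$, take $k=1$, $e=e_1$, and the group generated by $e^{it}(y,z):=(e^{it}y,z)$ and $(y,-z)$. In both cases the orbit of $Re$ consists of $k$ circles at mutual distances $\asymp R$. Let $d$ now denote the distance from this orbit.

Near the circle through $Re$ we use the coordinates $e^{it}(Re+x')$, where $x'\in(ie)^\perp\cong\R^n$ and $x'_1=x'\cdot e$. There $d=|x'|$, and the volume element is $(R+x_1')\,dt\,dx'$. For an invariant $u$ put $w(x'):=u(Re+x')$. Then $|\nabla u|=(1+O(|x'|/R))|\nabla w|$, and $w$ is unchanged when $x_2',\dots,x_n'$ all change sign. Let $\tilde\omega$ be the invariant extension of $\omega(x')$.

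Define $D,P,M,\beta$ as the integrals over $\R^N$ of $|\nabla u|^2$, $Vu^2$, $G(d,u)$ and $\tilde\omega\Theta(u)$, each divided by $2\pi kR$. Take $\psi\in C_c^\infty((0,\infty)^3;[0,1])$ equal to $1$ near the closure of $Z(\mathcal U')$. On the invariant functions of $H^1_\alpha$ set
\[
E:=\Phi(D,P,M)+\beta^2,\qquad\Phi:=\psi\,(\Psi-c_1)+(1-\psi)(1+|Z|^2).
\]
Cutting off a centred element of $\mathcal U'$ shows that $\limsup(\inf E)\le0$.

Suppose that $\limsup E(u)\le0$. Along a subsequence, $(D,P,M)\to\bar Z$ and $w\rightharpoonup U$ in $H^1_{\rm loc}$. We have $R^{-1}\int_{\{d>r\}}\jp d^{-\theta p_2}\le Cr^{N-\theta p_2}$ for $r\ge1$, so Fatou's lemma gives
\[
\int|\nabla U|^2\le\bar D,\qquad\int U^2\le\bar P,\qquad\bar M\le\int G(|x'|,U)\le\int F(U).
\]
From $\Phi(\bar Z)\le0$ we get $\bar Z\in(0,\infty)^3$ and $\Psi(\bar Z)\le c_1$. Since $\Psi$ is strictly monotone in each variable, it follows that $\bar Z=Z(U)$, $U\in\mathcal U'$ and $\beta\to0$. By symmetry and \eqref{centre}, $U$ is centred at $0$.

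In particular, for large $R$ and on a small positive sublevel of $E$, the derivatives $\Phi_D,\Phi_P,-\Phi_M$ are bounded below by a positive constant. The Palais--Smale argument of Lemma \ref{crit} then shows that $E$ has a minimizer $u$. It solves \eqref{EL} with $(\kappa_1,\kappa_2,\kappa_3)=(\tau^{N-2},\tau^{N-\alpha},\tau^N)$ and $\tau\asymp1$. As before, $u\ge0$, $w\to U$ locally uniformly, and \eqref{src} holds.

Choose $\sigma\in(\theta,N-2)$ with $\sigma\le\theta+\eta$. Since $V\ge4^{-\alpha}$ on $B_{4R}$, we can sum the barriers of Lemma \ref{barrier}, with $\ell=1$, over the $k$ circles. This gives $u\le C\jp d^{-\sigma}$. Hence $u<2K\jp d^{-\theta}$ for large $R$, and the truncation is inactive. Lemma \ref{poh} with $X=x$ and \eqref{tau} yield
\[
\beta\int(N\tilde\omega+x\cdot\nabla\tilde\omega)\,\Theta(u)=0 .
\]
Here $x\cdot\nabla\tilde\omega=R\,\partial_1\omega+x'\cdot\nabla\omega$, so the integral divided by $2\pi kR^2$ tends to $\int\Theta(U)>0$. Thus $\beta=0$, and $u(\cdot/\tau)$ solves $(\mathcal P)$.

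The set where this solution exceeds $s_1$ lies within bounded Hausdorff distance of $k$ circles, whose radii and mutual distances tend to infinity. The solution is therefore nonradial. If $N\ge5$, any fixed number of values of $k$ give inequivalent solutions once $A$ is large.
\end{proof}

\section{Proof of Theorem \ref{power}}\label{pf2}

Assume first that $0<\alpha<2$ and $q_\alpha<p<2^*$. The conditions on $p$ say exactly that
\[
\gamma:=\frac{\alpha}{2-\alpha}\Big(\frac4{p-2}-(N-2)\Big)\in(0,1).
\]
In this section $x':=(x_1,z)$ and $\Omega_\Lambda:=\{|x_2|<\pi\Lambda\}$. The next lemma takes the place of Proposition \ref{sign}.

\begin{lemma}\label{per}
Let $v>0$ solve $-\Delta v+v=v^{p-1}$ in $\R^N$, with period $2\pi\Lambda$ in $x_2$ and $\|v\|^2_{H^1(\Omega_\Lambda)}\le C_0\Lambda^\gamma$. Then
\[
\mathcal B(v):=\int_{\Omega_\Lambda}\Big(\frac12|\nabla v|^2+\frac12v^2-\frac1pv^p-(\partial_2v)^2\Big)-\frac\alpha2\int_{\Omega_\Lambda}v^2
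\]
is positive for small $\Lambda$ and negative for large $\Lambda$. The thresholds depend only on $N,\alpha,p,C_0$.
\end{lemma}

\begin{proof}
For $2<p<2^*$, positive entire solutions of this equation satisfy $v+|\nabla v|\le C(N,p)$ \cite{PQS}. Differentiating the equation gives $\int_{\Omega_\Lambda}|\nabla\partial_2v|^2\le C\int_{\Omega_\Lambda}(\partial_2v)^2$. By Wirtinger's inequality, $\partial_2v=0$ for small $\Lambda$. The Nehari and Pohozaev identities in $\R^{N-1}$ then give
\[
\mathcal B(v)=\frac{(p-2)(\alpha(N-3)+2)-4\alpha}{4p}\int_{\Omega_\Lambda}v^p>0 .
\]

Let $\Lambda$ be large. The set $\{v^{p-2}\ge1/2\}$ is nonempty, and $\int v^2\ge c$ on the unit ball about each of its points. Hence $\int_{\Omega_\Lambda}v^2\ge c$, and the projection of this set on one period of the $x_2$-axis is covered by $C\Lambda^\gamma$ intervals of length $4$. So the set misses a slab $\{|x_2-t_0|<l\}$ with $l\ge c\Lambda^{1-\gamma}$. In that slab, $\phi(t):=\int_{\{x_2=t\}}v^2$ satisfies
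\[
\phi''\ge\int_{\{x_2=t\}}(|\nabla v|^2+v^2)\ge\phi,\qquad\phi\le C\Lambda^\gamma .
\]
Thus $\phi\le C\Lambda^\gamma e^{-l}$ for $|t-t_0|\le1$.

Let $\mathcal T$ be the integral over $\{x_2=t\}$ of the first integrand in $\mathcal B$. Multiplying the equation by $\partial_2v$ shows that $\mathcal T$ is independent of $t$. In the slab, $|\mathcal T|\le C\phi''$. Integrating this against a cut-off near $t_0$ gives $|\mathcal T|\le C\Lambda^\gamma e^{-l}$. Therefore $\mathcal B(v)\le2\pi\Lambda|\mathcal T|-c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}(i)]
Since $\alpha\ne2$, the changes $u\mapsto cu(t\,\cdot)$ allow us to alter $A$ and to put any positive constant in front of $u^{p-1}$. We work in $H_k$ with $A=k^\alpha$, so that $V(\xi)=\ell^{-\alpha}$. Let $R_1,\dots,R_4$ correspond to $\ell=\frac1{2T},\frac1T,T,2T$, and put $\Lambda:=\ell^{1-\alpha/2}$. We shall fix $T$, then $K$, then $\eps$, and finally let $k\to\infty$.

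\emph{Step 1: critical points.} Take now $\theta\ge N+2$ with $\theta(p-2)>2$, and redefine
\[
g(r,s):=\min\{s_+,K\jp r^{-\theta}\}^{p-1},\qquad G(r,s):=\int_0^sg(r,t)\,dt .
\]
On the sphere $\mathcal M:=\{u\in H_k:D+P=1\}$ consider
\[
E:=-M+\eps\beta^2,\qquad M:=\int_\Sigma G(\delta,u),\qquad\beta:=\int_\Sigma\tanh(|y|-R)\,G(\delta,u).
\]
We have $0\le G\le gu$ and $V\ge c_T\jp\delta^{-\alpha}$, and $|\Sigma\cap\{\delta<r\}|\le C_Tr^N$ for $r\ge1$. By the Cauchy--Schwarz inequality, $\int_\Sigma gu$ is bounded on $\mathcal M$, uniformly in $k$. Choose $\eps>0$ so that $\kappa:=2\eps\beta$ always lies in $[-\frac12,\frac12]$.

Let $u_R\in\mathcal M$ be a positive multiple of $\zeta(\ell^{-\alpha/2}(x-\xi))$ on $\Sigma$. If $K$ is large in terms of $T$, the truncation does not affect $u_R$. As $k\to\infty$, uniformly in $\ell$, we have $\beta\to0$, and $M$ has a limit comparable to
\[
\big(\Lambda^{-\gamma}\min\{1,\Lambda\}\big)^{-(p-2)/2}\ge1,
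\]
with constants depending only on $N,p$. Thus $E(R,u_R)\le-2c_2$ for large $k$, where $c_2>0$ is independent of $T$ and $K$.

On $\{E\le-c_2\}$ the Lagrange multiplier
\[
\mu:=\int_\Sigma\big(1-\kappa\tanh(|y|-R)\big)g(\delta,u)u
\]
is at least $M/2\ge c_2/2$. The map $(R,u)\mapsto g(\delta,u)\in L^{2N/(N+2)}$ is compact, by dominated convergence. So Lemma \ref{param} applies, and we use it with $\varsigma=-1$. We obtain $(R,u)$ satisfying \eqref{alt}, $M\ge c_2$, $u\ge0$ and
\[
\mu(-\Delta u+Vu)=\big(1-\kappa\tanh(|y|-R)\big)g(\delta,u).
\]

Let $\sigma:=\theta(p-1)-2>\theta$. Since $\alpha<2$, \eqref{hts} gives $|\Delta h_{t,\sigma}|\le\frac12Vh_{t,\sigma}$ for a large fixed $t$. By comparison,
\begin{equation}\label{ub2}
u\le C_{T,K}\jp\delta^{-\sigma}.
\end{equation}
As in \eqref{tail}, the integral of $|\nabla u|^2+Vu^2$ over $\Sigma\cap\{\delta>r\}$ is $O(r^{-\sigma})$, uniformly in $k$. Along a subsequence, $\ell,\mu,\kappa$ converge to $\bar\ell,\bar\mu,\bar\kappa$, and $u(\xi+\cdot)\to w$ in $C^1_{\rm loc}$. The function $w$ is positive, has period $2\pi\bar\ell$ in $x_2$, tends to $0$ as $|x'|\to\infty$, and satisfies
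\begin{gather}
\bar\mu(-\Delta w+\bar\ell^{-\alpha}w)=(1-\bar\kappa\tanh x_1)\,g(|x'|,w),\notag\\
\int_{\Omega_{\bar\ell}}(|\nabla w|^2+\bar\ell^{-\alpha}w^2)=1,\qquad\bar\kappa=2\eps\int_{\Omega_{\bar\ell}}\tanh(x_1)\,G(|x'|,w).\label{kap}
\end{gather}

\emph{Step 2: removal of the truncation.} We use moving planes. Reflecting if necessary, assume $\bar\kappa\ge0$. For $t\ge0$ let $x^t$ be the reflection of $x$ in $\{x_1=t\}$, and put $w_t(x):=w(x^t)-w(x)$. On $\{x_1>t\}$,
\[
\bar\mu(-\Delta+\bar\ell^{-\alpha})w_t\ge c_t(x)w_t,
\]
with strict inequality if $\bar\kappa>0$. Here $c_t$ is bounded, and $c_t\le Cw^{p-2}$ where $w_t<0$. By the decay of $w$, negative minima of $w_t$ are confined to a fixed compact subset of the periodic cylinder. So there is a least $t_0\ge0$ such that $w_t\ge0$ for all $t\ge t_0$. The strong maximum principle and Hopf's lemma show that $t_0=0$ or $w_{t_0}\equiv0$.

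If $t_0>0$, then $w$ is symmetric and nonincreasing in $|x_1-t_0|$. Then \eqref{kap} gives $\bar\kappa>0$, and $w_{t_0}\equiv0$ contradicts the strict inequality. Hence $t_0=0$. Now \eqref{kap} gives $\bar\kappa\le0$, so $\bar\kappa=0$ and $w$ is even in $x_1$. It is then even in $x'$, and we can move planes in every direction of the $x'$-space. No plane can stop at $t_0>0$, since two parallel reflection symmetries, or one together with evenness, would contradict the decay of $w$. Thus $w$ is radial and nonincreasing in $x'$.

Since $\bar\mu\ge c_2/2$, $g\le w^{p-1}$ and $p<2^*$, the normalization in \eqref{kap} bounds $w$ in $C^1$ independently of $K$. Radial monotonicity and the $L^2$ bound then show that $w\to0$ as $|x'|\to\infty$, uniformly in $K$. By comparison the decay is uniformly exponential. So $w\le K_T\jp{x'}^{-\theta}$ with $K_T$ independent of $K$. We take $K\ge2K_T$. By \eqref{ub2} and local uniform convergence, $u<K\jp\delta^{-\theta}$ for large $k$. Hence
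\[
g(\delta,u)=u^{p-1},\qquad\partial_RE=-\frac\kappa p\int_\Sigma\frac{u^p}{\cosh^2(|y|-R)} .
\]

\emph{Step 3: balance.} Write $w(x)=(\bar\mu\bar\ell^{-\alpha})^{1/(p-2)}v(\bar\ell^{-\alpha/2}x)$. By \eqref{kap}, $v$ satisfies the hypotheses of Lemma \ref{per} with $\Lambda=\bar\ell^{1-\alpha/2}$ and $C_0=(c_2/2)^{-2/(p-2)}$. As $C_0$ is independent of $T$, we can fix $T$ so that $\mathcal B(v)>0$ if $\bar\ell\le1/T$ and $\mathcal B(v)<0$ if $\bar\ell\ge T$.

Apply Lemma \ref{poh} with $X=(\min\{2|y|,R\}\,y/|y|,0)$. These fields are uniformly Lipschitz, and at bounded distance from $\xi$ we have $DX\to e_2\otimes e_2$ and $X\cdot x/|x|^2\to1$. Using the tail bounds of Step 1, we find that
\[
-\frac\kappa p\int_\Sigma\frac{|X|\,u^p}{\cosh^2(|y|-R)}
\]
converges to a positive multiple of $\mathcal B(v)$. So $\partial_RE$ eventually has the sign of $\mathcal B(v)$ whenever $\mathcal B(v)\ne0$. This excludes the last two alternatives in \eqref{alt}. Therefore $\kappa=0$ for all large $k$, and a rescaling of $u$ solves $(\mathcal P)$ with the prescribed $A$.

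By \eqref{ub2} and $w\ne0$, the maximum points of $u$ stay at bounded distance from a circle of radius $R\to\infty$. Thus $u$ is nonradial. At these points $|x|^2V(x)\asymp k^2$, and this quantity is unchanged by the rescaling and by $O(N)$. We thus obtain infinitely many inequivalent solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}(ii)]
If $\alpha<2$, then $p<2^*$ and every solution is classical. So let $u$ be a classical solution. Testing with $u$ gives $u\in L^p$. We use a Liouville transformation (cf.\ \cite{BGR} for the radial case). Put
\[
\lambda:=1-\frac\alpha2,\qquad b:=\frac{2N-2-\alpha}4,\qquad u(r\vartheta)=r^{-b}w(s,\vartheta),\quad s=r^\lambda,\quad\vartheta\in\mathbb S^{N-1}.
\]
The equation becomes
\[
-\lambda^2w_{ss}+s^{-2}(c-\Delta_\vartheta)w+Aw=s^\sigma w^{p-1},
\]
where our assumptions give
\[
c:=\frac{(N-2)^2-\lambda^2}4>0,\qquad\sigma:=\frac{b\,(2^*_\alpha-p)}\lambda\ge0 .
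\]
Let $Q:=cw^2+|\nabla_\vartheta w|^2$. By $u\in H^1_\alpha\cap L^p$ and Hardy's inequality,
\[
e(s):=\int_{\mathbb S^{N-1}}(w_s^2+s^{-2}Q+w^2+s^\sigma w^p)
\]
is integrable on $(0,\infty)$.

Let $a(s):=s/(s+\eps)$ with $\eps>0$. Multiply the equation by $aw_s+\frac1pa'w$ and integrate in $ds\,d\vartheta$. The boundary terms are at most $C_\eps\,s\,e(s)$, so they vanish along suitable sequences $s\to0$ and $s\to\infty$. We obtain
\begin{multline*}
\frac{\lambda^2}{2p}\int\big((p+2)a'w_s^2-a'''w^2\big)+\int\Big(\frac as-\frac{p-2}{2p}a'\Big)\frac Q{s^2}+\frac\sigma p\int as^{\sigma-1}w^p\\
=\frac{p-2}{2p}A\int a'w^2 .
\end{multline*}
Here $a'=\eps(s+\eps)^{-2}\le a/s$ and $a'''=6\eps(s+\eps)^{-4}$. Since $w(\cdot,\vartheta)\in H^1_0(0,\infty)$ for a.e.\ $\vartheta$, the weighted Hardy inequality gives
\[
\int(s+\eps)^{-2}w_s^2\ge\frac94\int(s+\eps)^{-4}w^2 .
\]
As $\frac94(p+2)>6$, the first integral in the identity is nonnegative. Consequently
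\[
\int\frac{Q}{s^2(s+\eps)}\le A\eps\int\frac{w^2}{s^2}.
\]
Letting $\eps\to0$ gives $Q\equiv0$. Hence $u=0$, a contradiction.
\end{proof}

\end{document}
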